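\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\rightline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

\centerline{\bf EXACT CONSTRAINTS ON SUPERSYMMETRIC CP VIOLATING}
\centerline{\bf CONTRIBUTIONS TO NEUTRAL MESON MIXING}
\bigskip\bigskip

\centerline{\bf Abstract}
\medskip

We study the phases that top--charm squark mixing induces in neutral meson mixing when the Cabibbo Kobayashi Maskawa (CKM) phase is the only source of CP violation. We find the largest phase that higgsino boxes can produce, for an arbitrary right-handed squark mass matrix. We then show that any real top--charm mixing acting through the Standard Model operator obeys a sum rule relating the $B_d$ and $B_s$ mixing phases, $\Delta m_{B_d}/\Delta m_{B_s}$ and $\gamma$. The sum rule holds to all loop orders, contains no new physics parameter, and is the only relation common to these theories. It gives $\phi_s=-2.10^\circ\pm0.07^\circ$. For higgsino boxes and other positive contributions, the law of sines of the unitarity triangle becomes an inequality, which gives $\gamma\ge63.0^\circ\pm0.8^\circ$. In an example with 4~TeV superpartners the $B_d$ phase moves by almost $5^\circ$ with no contribution to $\epsilon$.

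\newpage

\section{Introduction}

Neutral meson mixing is among the most sensitive probes of physics beyond the Standard Model. If the phase of $B_d-\bar B_d$ or $B_s-\bar B_s$ mixing is found to differ from its predicted value, one will want to know whether a new source of CP violation is responsible. Worah \cite{Worah} showed that it need not be. In the minimal supersymmetric standard model (MSSM), a real mixing of the right-handed top and charm squarks lets the CKM phase enter higgsino boxes in a new combination. His calculation assumed one light squark, degenerate with the higgsino and maximally mixed, and was carried to first order in $m_c/m_t$. For masses of 85~GeV his formulas shift the $B_d$ phase by about $4^\circ$. The effect was to be identified by a fit with known superpartner masses.

Later work treated chargino boxes in the mass insertion approximation \cite{GK}. Large right-handed stop--scharm mixing was shown to be allowed in Ref.~\cite{Blanke}, where the higgsino loops were judged negligible because of the charm Yukawa coupling. The interference of CP conserving new physics with the CKM phase was classified by flavor invariants in Ref.~\cite{Bonnefoy}. Relations among mixing observables that are free of new physics parameters are known in the Standard Model \cite{AKL,SW}, in constrained minimal flavor violation \cite{UUT} and for minimally broken $U(2)^3$ \cite{U2}. In all three cases the $B_d$ and $B_s$ amplitudes equal the Standard Model ones up to a common factor. Top--charm mixing does not have this property.

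We obtain three results which, to our knowledge, are new. The first is the exact maximum of Worah's effect over all right-handed squark spectra and mixings, Eq.~(\ref{max}). The second is a sum rule, Eq.~(\ref{sumrule}), that holds for real top--charm mixing of any size and either chirality. It tests the hypothesis that there is no new phase without using a superpartner mass, $|V_{ub}|$ or $|V_{cb}|$. The third is an inequality, Eq.~(\ref{sines}), which turns the usual determination of $\gamma$ from mixing into a lower bound.

Section~2 treats the higgsino boxes. In Section~3 we derive the sum rule and the inequality, compare them with the data, and work out an example with heavy superpartners. We conclude in Section~4.

\section{Higgsino Boxes and FCNC}

We take the up-type quark mass matrix $\hat M_U$ real and diagonal, and write the CKM matrix $V$ in the standard parametrization \cite{PDG}, with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and phase $\delta$. As in Ref.~\cite{Worah}, in this section $\tan\beta$ is small, the chargino is a pure higgsino, and left--right squark mixing is neglected. The vertex is
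\beq
{\cal L}_I=\frac{g}{\sqrt2M_W\sin\beta}\,
\bar d_LV^\dagger\hat M_U\,\tilde u_R\,\tilde h+{\rm h.c.}
\eeq
The higgsino mass $\mu$ and the Hermitian $3\times3$ mass matrix $\tilde M^2$ of the fields $\tilde u_R$ are arbitrary. We call the smallest eigenvalue $\tilde m^2$.

For each down-type flavor $a$ define the vector $(v_a)_i=m_iV_{ia}/m_t$, with $i=u,c,t$. The sums over squarks in the chargino box \cite{BBMR} can be done before the integral over the squared Euclidean loop momentum $t$. The coefficient of $(\bar d_a\gamma^\mu P_Ld_b)^2$ in the effective Hamiltonian is then
\beq
\frac{y_t^4}{128\pi^2}\int_0^\infty\frac{t^2\,dt}{(t+\mu^2)^2}
\left[v_a^\dagger(t+\tilde M^2)^{-1}v_b\right]^2,
\qquad y_t^2=\frac{2\sqrt2G_Fm_t^2}{\sin^2\beta}.
\label{box}
\eeq
The Standard Model top box gives $(V_{ta}^*V_{tb})^2$ times $G_F^2m_t^2f_2/4\pi^2$, where $f_2=0.562$ for a running mass $m_t=163$~GeV \cite{IL,Worah}. We write $A_{ab}$ for the total coefficient in units of $G_F^2m_t^2f_2/4\pi^2$, and abbreviate $A_d=A_{db}$, $A_s=A_{sb}$, $A_K=A_{ds}$. Following Ref.~\cite{Worah} we give the two boxes the same QCD factor. Their sum is
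\beq
A_{ab}=(V_{ta}^*V_{tb})^2+h\left\langle(v_a^\dagger Pv_b)^2\right\rangle,
\qquad P(t)=(t+\tilde m^2)(t+\tilde M^2)^{-1}.
\label{master}
\eeq
Here $\langle\cdots\rangle$ is the average over $t$ with weight $t^2/[(t+\mu^2)^2(t+\tilde m^2)^2]$, and
\beq
h=\frac{m_t^2\,F(\mu^2/\tilde m^2)}{4f_2\,\tilde m^2\sin^4\beta},\qquad
F(x)=\int_0^\infty\frac{t^2\,dt}{(t+x)^2(t+1)^2}.
\eeq
The function $F$ decreases from $F(0)=1$, with $F(1)=1/3$. The supersymmetric terms of Ref.~\cite{Worah} follow on setting $\mu=\tilde m$, replacing $P$ by the projector on $(\tilde c_R+\tilde t_R)/\sqrt2$, and expanding in $m_c/m_t$.

All we need to know about the squarks is that $0\le P\le1$. Let
\beq
\Lambda=v_a^\dagger v_b,\qquad
\zeta^2=\frac{|v_a|^2|v_b|^2}{|\Lambda|^2}-1 .
\eeq
Choose an orthonormal basis with $e_1$ along $v_b$ and with $v_a$ in the plane of $e_1$ and $e_2$. For a suitable phase of $e_2$,
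\beq
v_a^\dagger Pv_b=\Lambda z,\qquad z=p+\zeta w,\qquad
p=e_1^\dagger Pe_1,\quad w=e_2^\dagger Pe_1 .
\label{z}
\eeq
Since $P^2\le P$, we have $p^2+|w|^2\le e_1^\dagger P^2e_1\le p$, or
\beq
|w|^2\le p(1-p).
\label{ball}
\eeq
Conversely, every such pair with $p>0$ is produced by the projector on the unit vector
$\sqrt p\,e_1+(w/\sqrt p)\,e_2+(1-p-|w|^2/p)^{1/2}e_3$,
and $p=0$ by the projector on $e_2$. Any of these projectors is the limit of $P(t)$ when two squarks are made heavy.

Equation~(\ref{ball}) describes a ball of radius $1/2$ centered at $p=1/2$. Its image under Eq.~(\ref{z}) has semi-axes $\sqrt{1+\zeta^2}/2$ and $\zeta/2$, so $z$ fills the ellipse with foci 0 and 1,
\beq
|z|\le\frac{\zeta^2}{2(\sqrt{1+\zeta^2}-\cos\varphi)},\qquad\varphi=\arg z.
\label{ellipse}
\eeq
Thus in each of the three meson systems the higgsino amplitude is $h\Lambda^2\langle z^2\rangle$ with $z$ in this ellipse, and a single light squark can reach any point of it.

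The width $\zeta$ follows from Lagrange's identity, since the $2\times2$ minors of $V$ have the moduli of the complementary elements. If $n$ is the down-type flavor other than $a$ and $b$,
\beq
m_t^4|\Lambda|^2\zeta^2=m_c^2m_t^2|V_{un}|^2+m_u^2m_t^2|V_{cn}|^2+m_u^2m_c^2|V_{tn}|^2 .
\eeq
The masses must be taken at a common scale, where $m_c/m_t=0.0037$ \cite{HZ}. This is half the ratio used in Ref.~\cite{Worah}. With $|V_{td}|=0.0086$, $|V_{ts}|=0.041$ and $|V_{ub}|=0.0037$ we get $\zeta=0.097$, $0.088$ and $0.04$ for $B_d$, $B_s$ and $K$.

For the $B$ mesons $\Lambda=V_{ta}^*V_{tb}$ up to relative corrections of order $m_c^2/m_t^2$, which we drop. The mixing phase is then shifted by $\psi=\arg\langle1+hz^2\rangle$. Suppose that $h\zeta^2<4$, which holds for all $h<400$. Because $\re z^2\ge-(\im z)^2\ge-\zeta^2/4$, every number $1+hz^2$ lies in the right half plane, and the phase of an average cannot exceed the largest phase being averaged. At fixed $\varphi$ the magnitude of the phase grows with $|z|$, so the maximum lies on the boundary of the ellipse. The least upper bound on $|\psi|$ over all squark mass matrices with given $\tilde m$ is therefore
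\beq
\tan\psi_{\max}=\max_\varphi\,
\frac{h\zeta^4\sin2\varphi}{4(\sqrt{1+\zeta^2}-\cos\varphi)^2+h\zeta^4\cos2\varphi}.
\label{max}
\eeq
To first order in $\zeta$, the best choice of $w$ in Eq.~(\ref{z}) gives $\psi=2h\zeta p^{3/2}(1-p)^{1/2}/(1+hp^2)$. This is largest when $hp^2+4p=3$. The top content of the optimal squark is thus $p=3/(2+\sqrt{4+3h})$, which for heavy squarks corresponds to a mixing angle of $30^\circ$.

An explicit bound follows from $\im z^2=2p\zeta\im w+\zeta^2\im w^2$, together with $2p|w|\le3\sqrt3/8$ and $|w|^2\le1/4$:
\beq
|\tan\psi|\le\frac{h}{1-h\zeta^2/4}
\left(\frac{3\sqrt3}{8}\,\zeta+\frac{\zeta^2}{4}\right).
\label{any}
\eeq

Now let the CKM phase be the only phase. By this we mean that $\tilde M^2$ mixes only charm and top, and is real.\footnote{The rephasing invariant condition is $\im[V_{cb}^*\tilde M^2_{ct}V_{tb}]=0$. It agrees with the assumption of Ref.~\cite{Worah} to the order of the Wolfenstein expansion used there. As Section~3 shows, it ensures that CP is conserved when $m_d=m_s=0$, just as in the Standard Model.} Neglecting $m_u$, both $v_b$ and $e_2\propto(0,V_{tb},-V_{cb}m_c/m_t)$ are real, and hence so is $e_2^\dagger Pe_1$. Its coefficient in $v_a^\dagger Pv_b$ is $(m_c/m_t)(V_{ca}V_{tb}-V_{ta}V_{cb})^*$. This equals $-V_{us}m_c/m_t$ for $B_d$ and $V_{ud}m_c/m_t$ for $B_s$, and is also real. It follows that $z=p+\zeta we^{-i\chi}$, with $w$ real and $\chi=\arg\Lambda$. The same estimates now give
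\beq
|\tan\psi|\le\frac{h\,|\sin\chi|}{1-h\zeta^2/4}
\left(\frac{3\sqrt3}{8}\,\zeta+\frac{\zeta^2}{2}\right),
\label{real}
\eeq
where $|\sin\chi|=0.39$ for $B_d$ and $0.019$ for $B_s$.

For $\tan\beta\ge1$ and any $\mu$ we have $h\le0.0473\,({\rm TeV}/\tilde m)^2$, which leads to Table~1. The second LHCb upgrade is projected to measure $\sin2\beta_{KM}$ to $0.003$ and the $B_s$ phase to 4~mrad \cite{Upgrade}, or about $0.25^\circ$ in each phase. No choice of mixing brings the higgsino shift up to this level if $\tilde m>0.55$~TeV with the CKM phase alone, or if $\tilde m>0.9$~TeV with arbitrary phases.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $B_d$ & $B_s$\\
\hline
Arbitrary mixing and phases & $0.18^\circ$ & $0.16^\circ$\\
CKM phase only & $0.072^\circ$ & $0.003^\circ$\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds on $|\psi|\,(\tilde m/{\rm TeV})^2$ from Eqs.~(\ref{any}) and (\ref{real}), for $\tan\beta\ge1$, $\tilde m\ge200$~GeV and any higgsino mass.}
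\end{table}

\section{The Unitarity Triangle}

Left-handed top--charm mixing carries no factor $m_c/m_t$, and is not limited by Table~1. We therefore turn to relations that do not depend on the diagrams involved. Consider any theory, supersymmetric or not, with the following properties.
\begin{itemize}
\item[(i)] In the basis of Section~2 all couplings are real, apart from the down-type Yukawa matrix $Y_D=V\,{\rm diag}(y_d,y_s,y_b)$ and real multiples of it.
\item[(ii)] Apart from these same terms, up number is conserved. This is the phase symmetry of the first generation quark doublet, the right-handed up quark and their partners.
\item[(iii)] $B_d$ and $B_s$ mixing are described by the local operators $(\bar d_a\gamma^\mu P_Lb)^2$, and $y_d$ and $y_s$ can be neglected in their coefficients.
\end{itemize}
This class includes the model of Ref.~\cite{Worah}. It also includes the MSSM at small $\tan\beta$ with arbitrary real left--left, left--right and right--right stop--scharm mixing, provided that the right-handed down squarks carry no flavor violation.

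The standard parametrization can be written as
\beq
V=\Gamma R_{23}R_{13}\Gamma^\dagger R_{12},\qquad
\Gamma={\rm diag}(e^{-i\delta},1,1),
\eeq
where the $R_{ij}$ are real rotations. The factor $\Gamma$ on the left is removed by an up number transformation. For $y_d=y_s=0$ the factor $\Gamma^\dagger R_{12}$ on the right is removed by using the fields
\beq
d_1'=e^{i\delta}(c_{12}d+s_{12}s),\qquad d_2'=-s_{12}d+c_{12}s .
\eeq
The whole Lagrangian is then real. This extends the familiar fact that the CKM phase disappears when two quarks of the same charge are degenerate \cite{Jarlskog}. To all loop orders, the $\Delta B=2$ Hamiltonian must therefore take the form
\beq
\sum_{i,j=1}^2G_{ij}\,(\bar d_i'\gamma^\mu P_Lb)(\bar d_j'\gamma_\mu P_Lb)+{\rm h.c.},
\eeq
in the units of Section~2, with $G$ real and symmetric. Returning to $d$ and $s$, we have
\beq
A_q=u_q^TGu_q,\qquad
u_d=\begin{pmatrix}c_{12}e^{-i\delta}\\-s_{12}\end{pmatrix},\qquad
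u_s=\begin{pmatrix}s_{12}e^{-i\delta}\\c_{12}\end{pmatrix},
\eeq
or explicitly
\begin{align}
A_d&=c_{12}^2e^{-2i\delta}G_{11}-2c_{12}s_{12}e^{-i\delta}G_{12}+s_{12}^2G_{22},\nonumber\\
A_s&=s_{12}^2e^{-2i\delta}G_{11}+2c_{12}s_{12}e^{-i\delta}G_{12}+c_{12}^2G_{22}.
\label{AG}
\end{align}
These are the full amplitudes, including the Standard Model.

The observables are
\beq
\phi_q=\arg A_q,\qquad
r=\frac{|A_d|}{|A_s|}=\xi^2\,\frac{m_{B_s}}{m_{B_d}}\frac{\Delta m_{B_d}}{\Delta m_{B_s}},
\eeq
where $\xi^2=B_{B_s}f_{B_s}^2/B_{B_d}f_{B_d}^2$. No flavor symmetry is assumed for the hadronic matrix elements. Once penguin effects are removed, $\phi_d$ and $\phi_s$ are the phases measured in $B_d\to\Psi K_S$ and $B_s\to\Psi\phi$, and $\delta$ is the angle $\gamma$ measured in tree-level decays.\footnote{The small phases of $V_{cd}$ and $V_{cs}$ change these identifications by less than $0.1^\circ$.} Equation~(\ref{AG}) has three consequences.

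\medskip\noindent
{\it 1) The sum rule.} Collecting the coefficient of each $G_{ij}$ gives
\begin{multline}
(c_{12}^2+s_{12}^2e^{2i\delta})A_s-(s_{12}^2+c_{12}^2e^{2i\delta})A_d\\
=\cos2\theta_{12}\,(G_{22}-G_{11})+2\sin2\theta_{12}\cos\delta\;G_{12}.
\end{multline}
The right-hand side is real, and so
\beq
\boxed{\;c_{12}^2\sin\phi_s+s_{12}^2\sin(\phi_s+2\delta)
=r\left[s_{12}^2\sin\phi_d+c_{12}^2\sin(\phi_d+2\delta)\right].\;}
\label{sumrule}
\eeq
The last three sines are the asymmetries $\sin2\gamma'$, $\sin2\beta'$ and $\sin2\alpha'$ of Ref.~\cite{Worah}, where it was noted that the sum of these angles provides no test. Equation~(\ref{sumrule}) does provide one. A new phase in $G$, for example, adds $\cos2\theta_{12}\im(G_{22}-G_{11})+2\sin2\theta_{12}\cos\delta\,\im G_{12}$, divided by $|A_s|$, to its right-hand side.

\medskip\noindent
{\it 2) There is no other relation.} From Eq.~(\ref{AG}),
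\beq
A_d+A_s=e^{-2i\delta}G_{11}+G_{22}.
\label{trace}
\eeq
Since $\sin2\delta\ne0$, the vanishing of $A_d$ and $A_s$ implies $G_{11}=G_{22}=0$, and then $G_{12}=0$. The real matrices $G$ therefore fill the whole three-dimensional space of pairs $(A_d,A_s)$ allowed by Eq.~(\ref{sumrule}).

To see that every $G$ occurs, let $Q$ be a real symmetric $3\times3$ matrix whose first row and column vanish. The current of quark doublets with flavor matrix $R_{23}QR_{23}^T$ respects (i) and (ii). In the down-quark mass basis its flavor matrix is $X=V^\dagger R_{23}QR_{23}^TV$, with
\begin{align}
X_{qb}&=y^Tu_q,\qquad y=c_{13}\,(-s_{13}Q_{33},\;Q_{23})^T,\label{Xb}\\
X_{ds}&=c_{12}s_{12}(s_{13}^2Q_{33}-Q_{22})
-s_{13}Q_{23}(\cos2\theta_{12}\cos\delta-i\sin\delta).\label{XK}
\end{align}
A product of two such currents adds $X_{ab}X'_{ab}$ to $A_{ab}$. Because $y$ and $y'$ are arbitrary, sums of these operators give any $G$. If only $Q'_{22}$ is nonzero, the operator leaves $A_d$ and $A_s$ unchanged and adds an arbitrary complex number to $A_K$. Every triple $(A_d,A_s,A_K)$ that satisfies Eq.~(\ref{sumrule}) is thus realized by an effective theory in the class.

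\medskip\noindent
{\it 3) The law of sines becomes an inequality.} By Eq.~(\ref{Xb}), a contribution $X_{qb}^2$ adds the positive semidefinite matrix $yy^T$ to $G$. The top box has this form, and so does the tree-level exchange of a neutral vector boson coupled to one of these currents. The real higgsino box (\ref{box}) is an integral of such terms with a positive weight. Any sum of these contributions has $G\ge0$.\footnote{Positivity of box diagrams was used in Ref.~\cite{BB} to bound the mass differences from below in constrained minimal flavor violation. Boxes with Majorana gauginos need not be positive. They still obey Eq.~(\ref{sumrule}).}

To express $G\ge0$ in terms of observables, let $H_q=u_q^\dagger Gu_q$. The determinant of the bilinear form $G$ on the pair of vectors $u_q,u_q^*$ gives
\beq
H_q^2=|A_q|^2+D,\qquad D=4c_{12}^2s_{12}^2\sin^2\delta\;\det G,
\label{D}
\eeq
with the same $D$ for both mesons. Next, $H_q-\re(e^{2i\delta}A_q)$ is twice the value of the quadratic form $G$ on the real vector $\im(e^{i\delta}u_q)$. It equals $2s_{12}^2\sin^2\delta\,G_{22}$ for $q=d$ and $2c_{12}^2\sin^2\delta\,G_{22}$ for $q=s$. Eliminating $G_{22}$ and writing $N_q=H_q-|A_q|$, we obtain
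\begin{align}
S&\equiv s_{12}^2|A_s|\sin^2(\delta+\phi_s/2)-c_{12}^2|A_d|\sin^2(\delta+\phi_d/2)\nonumber\\
&=\tfrac12\,(c_{12}^2N_d-s_{12}^2N_s).
\end{align}
If $G\ge0$, then $D\ge0$ and $N_q=\sqrt{|A_q|^2+D}-|A_q|$. Since $|A_d|<|A_s|$, it follows that $N_d\ge N_s\ge0$. As $c_{12}>s_{12}$, we conclude that $S\ge0$:
\beq
\boxed{\;\sqrt r\,\left|\sin(\delta+\phi_d/2)\right|\le
\tan\theta_{12}\left|\sin(\delta+\phi_s/2)\right|.\;}
\label{sines}
\eeq
Equality holds if and only if $\det G=0$. This is the case for the top box, where Eq.~(\ref{sines}) reduces to the law of sines of the unitarity triangle.

The inequality is also sufficient for $G\ge0$. By Eq.~(\ref{trace}), $\cos\delta\,\tr G=\re[e^{i\delta}(A_d+A_s)]$, and the data give $\tr G>0$ because $\cos\delta>0$ and $\cos(\delta+\phi_s)>r$. It remains to exclude $D<0$. We have $H_d+H_s=\tr G$ and $|H_s|>|H_d|$, so $H_s>0$. If $D<0$, then
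\beq
N_d\le\sqrt{|A_d|^2+D}-|A_d|\le N_s<0,
\eeq
and hence $S<0$. The sign of $S$ is therefore the sign of $\det G$.

This gives a simple picture of Worah's effect. For $m_c=0$ the vector $y$ of the higgsino box is parallel to that of the top box, so $\det G$ is of second order in $m_c/m_t$. A positive matrix $G$ of rank one has the form of a top box with different $\theta_{13}$ and $\theta_{23}$. To first order, the apex inferred from $B$ mixing thus slides along the line of constant $\gamma$. Higher orders can only lower the inferred $\gamma$.

\medskip
We now compare with the data of Table~2. Solving Eq.~(\ref{sumrule}) for $\phi_s$ gives
\beq
\phi_s=-2.10^\circ\pm0.07^\circ
\label{phis}
\eeq
for every theory in the class, whatever its spectrum. The errors from $\gamma$, $\phi_d$ and $r$ are $0.054^\circ$, $0.043^\circ$ and $0.005^\circ$. The measured phase is $1.6\sigma$ away. If its central value were confirmed, no theory obeying (i)--(iii) could explain it.

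The sum rule also gives $\partial\phi_s/\partial\phi_d=-0.04$, so the $B_s$ phase, which is unchanged at the order kept in Ref.~\cite{Worah}, does move. Because $\sin(\phi_d+2\gamma)$ is small, $r$ hardly matters, and Eq.~(\ref{phis}) is numerically very close to what the Standard Model relation of Aleksan, Kayser and London \cite{AKL} gives when fed the measured angles. That relation was proposed as a way to detect a shifted $\phi_d$ \cite{SW}. In the present class the accompanying shift of $\phi_s$ hides the effect from it.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Parameter & Value & Source\\
\hline
$s_{12}$ & $0.2250\pm0.0007$ & \cite{PDG}\\
$\gamma$ & $(63.2^{+2.3}_{-2.2})^\circ$ & \cite{LHCb}\\
$\phi_d$ & $(45.7^{+1.1}_{-1.0})^\circ$ & \cite{DFM}\\
$\phi_s$ & $(-3.72^{+1.03}_{-0.97})^\circ$ & \cite{DFM}\\
$\sqrt r$ & $0.2043\pm0.0011$ & \cite{King}\\
$|A_s|^{1/2}$ & $0.0409\pm0.0007$ & \cite{King}\\
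\hline
\end{tabular}
\end{center}
\caption{Inputs. The mixing phases are corrected for penguin effects. The last two entries are the values of $|V_{td}/V_{ts}|$ and $|V_{ts}V_{tb}|$ that a Standard Model analysis extracts from the mass differences.}
\end{table}

For $\gamma$ in the first quadrant, Eq.~(\ref{sines}) reads
\beq
\tan\gamma\ge\frac{k\sin(\phi_d/2)-\sin(\phi_s/2)}{\cos(\phi_s/2)-k\cos(\phi_d/2)},
\qquad k=\sqrt r\cot\theta_{12}.
\eeq
With Eq.~(\ref{phis}) this is
\beq
\gamma\ge63.0^\circ\pm0.8^\circ .
\eeq
The bound rises by $1.2^\circ$ for each one percent increase in $\xi$. In the Standard Model the mass differences alone bound $\gamma$ from above, and Ref.~\cite{King} finds $\gamma\le66.9^\circ$ at $5\sigma$. A tree-level measurement above that limit could be explained by positive contributions with no new phase. A measurement below our bound could not. The present value lies on the boundary.

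Finally, we show that the class contains sizable effects with heavy superpartners. Large contributions from mixing among hierarchical left-handed squarks are well known \cite{GNR}. Here the mixing is real and conserves up number, so it does not induce $D-\bar D$ mixing without insertions of $Y_D$. Let the gluino and the squark doublet along $R_{23}(0,1,1)^T/\sqrt2$ have a common mass $\tilde m$. Let the orthogonal top--charm doublet decouple, and let the up doublet have mass squared $x\tilde m^2$. Measure $t$ in units of $\tilde m^2$. After subtracting a multiple of the unit matrix, the squark propagator is of the form $X$ above, with
\beq
Q_{23}=\frac1{2(t+1)},\qquad Q_{22}=Q_{33}=\frac1{2(t+1)}-\frac1{t+x}.
\eeq
The direct and crossed gluino boxes \cite{BBMR,GGMS} add
\beq
\delta A_{ab}=\frac\kappa3\int_0^\infty dt\,\frac{11t^2-4t}{(t+1)^2}\,X_{ab}^2,\qquad
\kappa=\frac{\pi^2\alpha_s^2\,\eta}{3G_F^2m_t^2f_2\,\tilde m^2},
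\eeq
where $\eta$ describes the QCD running from $\tilde m$ to $m_t$. Define
\beq
j(x)=\frac13\int_0^\infty\frac{(11t^2-4t)\,dt}{(t+1)^3(t+x)}
=\frac{11I_1-26I_2+15I_3}{3},
\eeq
with $I_1=\ln x/(x-1)$ and $I_{n+1}=(1/n-I_n)/(x-1)$. Using $j(1)=1$ and Eq.~(\ref{XK}), we find
\beq
\im\delta A_K=\kappa\,c_{12}s_{12}c_{13}^2s_{13}\sin\delta
\left[j(x)-\frac12-\frac{s_{13}\cot2\theta_{12}\cos\delta}{c_{13}^2}\right].
\eeq
The bracket vanishes at $j=0.5035$. Since $j(8)=0.5043$ and $j(9)=0.477$, the contribution to the kaon parameter $\epsilon$ passes through zero at $x\simeq8.0$, and takes either sign nearby. Keeping it below about a tenth of the top box requires the up doublet mass to be fixed to about 4\%.

For $\tilde m=4$~TeV, $\alpha_s=0.08$ and $\eta=0.92$ we have $\kappa=6.0\times10^{-4}$. At the zero, $\re\delta A_K\simeq0.045\,\kappa\,c_{12}^2s_{12}^2$. This is about 7\% of the measured $\Delta m_K$, within the long distance uncertainty. Equation~(\ref{Xb}) gives $\delta G_{22}=c_{13}^2\kappa/4=1.49\times10^{-4}$, while $\delta G_{11}$ and $\delta G_{12}$ are below $10^{-8}$. Inserting this in Eq.~(\ref{AG}) gives Table~3.

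\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\phi_d$ & $\phi_s$ & $\sqrt r$ & $|A_s|^{1/2}$\\
\hline
a) Top box & $50.4^\circ$ & $-2.32^\circ$ & $0.2055$ & $0.0391$\\
b) Top and gluino boxes & $45.7^\circ$ & $-2.12^\circ$ & $0.2041$ & $0.0409$\\
\hline
\end{tabular}
\end{center}
\caption{The example with $\tilde m=4$~TeV. The CKM parameters $s_{13}=0.00392$, $s_{23}=0.0398$ and $\delta=64^\circ$ were chosen so that case (b) reproduces $\phi_d$, $\sqrt r$ and $|A_s|$ of Table~2.}
\end{table}

The $B_d$ phase moves by almost $5^\circ$, slightly more than in Ref.~\cite{Worah} and in the opposite direction, with superpartners nearly fifty times heavier. The CKM parameters of Table~3 lie within the range of the tree-level determinations \cite{PDG,LHCb}. Both rows satisfy Eq.~(\ref{sumrule}). In case (b) a Standard Model analysis of the mixing data would return $\gamma=62.9^\circ$ instead of the true $64^\circ$, on the side allowed by Eq.~(\ref{sines}). This example is an illustration and not a global fit. It includes only gluino boxes at leading order, and electroweak gauginos \cite{CD} would change the size of the effect and the position of the zero. We have not analyzed $\Delta F=1$ processes.

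\section{Conclusions}

We have determined what top--charm mixing can do to neutral meson mixing when the CKM phase is the only source of CP violation. For the higgsino boxes of Ref.~\cite{Worah} the largest possible phase is reached with a single light squark, and the shift in $B_d$ mixing is at most $0.072^\circ\,({\rm TeV}/\tilde m)^2$. Left-handed mixing can give several degrees at 4~TeV. In either case the $B_d$ and $B_s$ amplitudes are fixed by one real symmetric $2\times2$ matrix. The reality of this matrix is equivalent to the sum rule (\ref{sumrule}), and its positivity to the inequality (\ref{sines}). Better measurements of $\phi_s$ and $\gamma$ will test both without any knowledge of the new particles. A failure of the sum rule would require a new phase, new violation of up number, or a contribution to mixing outside assumption (iii).

\begin{thebibliography}{99}
\bibitem{Worah} M.~P.~Worah, ``A New Supersymmetric CP Violating Contribution to Neutral Meson Mixing,'' hep-ph/9603253.
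\bibitem{GK} E.~Gabrielli and S.~Khalil, hep-ph/0207288.
\bibitem{Blanke} M.~Blanke, G.~F.~Giudice, P.~Paradisi, G.~Perez and J.~Zupan, arXiv:1302.7232.
\bibitem{Bonnefoy} Q.~Bonnefoy, E.~Gendy, C.~Grojean and J.~T.~Ruderman, arXiv:2302.07288.
\bibitem{AKL} R.~Aleksan, B.~Kayser and D.~London, {\it Phys.~Rev.~Lett.} {\bf 73} (1994) 18.
\bibitem{SW} J.~P.~Silva and L.~Wolfenstein, hep-ph/9610208.
\bibitem{UUT} A.~J.~Buras, P.~Gambino, M.~Gorbahn, S.~J\"ager and L.~Silvestrini, hep-ph/0007085.
\bibitem{U2} R.~Barbieri, G.~Isidori, J.~Jones-P\'erez, P.~Lodone and D.~M.~Straub, arXiv:1105.2296.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), {\it Phys.~Rev.} {\bf D110} (2024) 030001.
\bibitem{BBMR} S.~Bertolini, F.~Borzumati, A.~Masiero and G.~Ridolfi, {\it Nucl.~Phys.} {\bf B353} (1991) 591.
\bibitem{IL} T.~Inami and C.~S.~Lim, {\it Prog.~Th.~Phys.} {\bf 65} (1981) 297.
\bibitem{HZ} G.-y.~Huang and S.~Zhou, arXiv:2009.04851.
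\bibitem{Upgrade} LHCb Collaboration, arXiv:1808.08865.
\bibitem{Jarlskog} C.~Jarlskog, {\it Phys.~Rev.~Lett.} {\bf 55} (1985) 1039.
\bibitem{BB} M.~Blanke and A.~J.~Buras, hep-ph/0610037.
\bibitem{LHCb} LHCb Collaboration, arXiv:2611.26449.
\bibitem{DFM} K.~De~Bruyn, R.~Fleischer and E.~Malami, arXiv:2505.06102; values as quoted in R.~Fleischer, arXiv:2609.29314.
\bibitem{King} D.~King, M.~Kirk, A.~Lenz and T.~Rauh, arXiv:1911.07856.
\bibitem{GNR} G.~F.~Giudice, M.~Nardecchia and A.~Romanino, arXiv:0812.3610.
\bibitem{GGMS} F.~Gabbiani, E.~Gabrielli, A.~Masiero and L.~Silvestrini, hep-ph/9604387.
\bibitem{CD} A.~Crivellin and M.~Davidkov, arXiv:1002.2653.
\end{thebibliography}

\end{document}
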